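\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathcal{Q}}
\newcommand{\dist}{\operatorname{dist}}

\title{A Local Four Colour Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Four Colour Theorem says that four colours suffice for every planar graph, and Gr\"otzsch's Theorem says that three suffice when there are no triangles. Postle and Smith-Roberge showed that the corresponding theorems on list colouring are cases of a single local theorem. We prove a local theorem for ordinary colouring: every planar graph has a 4-colouring in which each vertex of the fourth colour is at distance at most eight from a triangle. The triangle may even be required to lie within a bounded distance of a second triangle; this form also contains the solution of Havel's problem by Dvo\v{r}\'ak, Kr\'al', and Thomas. A version for lists contains both the Four Colour Theorem and the theorem of Postle and Smith-Roberge. All three results follow from a method for joining a 4-colouring to a 3-colouring across a narrow triangle-free band.
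\end{abstract}

\section{Introduction}

\subsection{Context and Main Result}

All graphs are finite and simple unless we say otherwise. A \emph{colouring} of a graph assigns colours to its vertices so that adjacent vertices receive different colours. A \emph{$k$-colouring} is a colouring with colours from $[k]=\{1,\dots,k\}$. The colouring of planar graphs is governed by two classical theorems.

\begin{thm}[Four Colour Theorem \cite{AH,AHK}]\label{4ct}
Every planar graph has a 4-colouring.
\end{thm}

\begin{thm}[Gr\"otzsch's Theorem \cite{Gro}]\label{grotzsch}
Every planar graph without triangles has a 3-colouring.
\end{thm}

Many extensions of Theorem \ref{grotzsch} allow some triangles and keep the conclusion that three colours suffice. For instance, three triangles may be allowed \cite{Aks}; see \cite{BKLY,LLS} for more results of this kind. The following theorem answered a question of Havel.

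\begin{thm}[Dvo\v{r}\'ak, Kr\'al', and Thomas \cite{DKT}]\label{havel}
There is a constant $d_0$ such that a planar graph has a 3-colouring whenever its triangles are pairwise at distance at least $d_0$.
\end{thm}

These results all have global hypotheses. A single copy of $K_4$ puts a graph outside their scope, and then only Theorem \ref{4ct} applies. It gives no information about where the fourth colour is used.

For list colouring a local theorem is known. Given a list $L(v)$ of colours for each vertex $v$, an \emph{$L$-colouring} is a colouring in which each $v$ receives a colour from $L(v)$. Thomassen proved that lists of size five suffice for planar graphs \cite{Tho5}, and that lists of size three suffice for planar graphs of girth at least five \cite{Tho3}. The \emph{girth} $g(v)$ of a vertex $v$ is the length of a shortest cycle through $v$, or $\infty$ if there is none. We call $L$ a \emph{local girth list assignment} if $|L(v)|\ge\max\{3,8-g(v)\}$ for all $v$.

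\begin{thm}[Postle and Smith-Roberge \cite{PS}]\label{localgirth}
A planar graph has an $L$-colouring for every local girth list assignment $L$.
\end{thm}

Davies and Smith-Roberge \cite{DS} have since extended this to weak degeneracy, and hence to correspondence colouring. Postle and Smith-Roberge remarked that Theorem \ref{localgirth} is surprising, because the analogous results for ordinary colouring, Theorems \ref{4ct} and \ref{grotzsch}, have such different proofs. We show that those two theorems also have a common local strengthening.

\begin{thm}\label{main}
Every planar graph has a 4-colouring in which each vertex of colour 4 is at distance at most eight from a triangle.
\end{thm}

Equivalently, every planar graph can be made 3-colourable by deleting an independent set of vertices that lie near triangles. There is no restriction on the number or arrangement of the triangles, or on the degrees. To our knowledge, no such theorem was known with any constant in place of eight.

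Isolated triangles do not need the fourth colour either. The next result contains Theorems \ref{4ct}, \ref{grotzsch}, and \ref{havel}.

\begin{thm}\label{mainhavel}
There is a constant $d_1$ with the following property. Every planar graph has a 4-colouring in which each vertex of colour 4 is at distance at most eight from a triangle that is at distance at most $d_1$ from another triangle.
\end{thm}

One cannot ask for three nearby triangles instead of two. Thomas and Walls \cite{TW} constructed planar graphs that are not 3-colourable and have only four triangles, in two pairs arbitrarily far apart.

Our third result combines the Four Colour Theorem with list colouring.

\begin{thm}\label{mainlist}
Let $G$ be a planar graph, and let $T\subseteq V(G)$ be such that every vertex at distance between one and nine from $T$ has girth at least five. Suppose that $L(v)=[4]$ for every vertex $v$ at distance at most nine from $T$, and that $|L(v)|\ge\max\{3,8-g(v)\}$ for every other vertex $v$. Then $G$ has an $L$-colouring.
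\end{thm}

The case $T=V(G)$ is Theorem \ref{4ct}, and the case $T=\emptyset$ is Theorem \ref{localgirth}. We may also take $T$ to be the set of vertices of girth at most four. Then a common list of four colours is enough near the short cycles, and arbitrary lists of size three are enough everywhere else.

We use the earlier theorems as black boxes and do not reprove them. The difficulty is to make their colourings agree. With a fifth colour this is easy: in a 4-colouring, the vertices that lie in triangles and have colour 3 or 4 meet every triangle, so Theorem \ref{grotzsch} colours the rest with three colours. (Wendland \cite{Wen} combines two extra colours with Theorem \ref{grotzsch} in a similar way.) With four colours we must cross from one colouring to the other along a boundary of unbounded length, and in general a precolouring of such a boundary extends to neither side.

The Four Colour Theorem does give one kind of control. An independent set of vertices on a common face can be made monochromatic, by identifying its members. We therefore look for an independent set that covers all edges between two consecutive distance layers. Parity prevents such a set from existing in general. Our main lemma finds a small piece of the two layers, attached to the rest through at most two adjacent vertices of the inner layer, in which all but one of these edges can be covered. Both sides have just enough freedom to deal with the remaining edge.

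Several ingredients are borrowed. Identifying vertices before applying the Four Colour Theorem goes back to Birkhoff's reductions \cite{Bir}. Splitting along short separations and precolouring an edge is Thomassen's method \cite{Tho5,Tho3}, which is also the method of \cite{PS}. The use of a spare colour to repair a colouring near prescribed vertices is an idea of Albertson \cite{Alb}.

We do not expect the constant eight to be optimal. We believe that it can be replaced by zero, but we have not proved this.

\begin{conj}
Every planar graph has a 4-colouring in which each vertex of colour 4 lies in a triangle.
\end{conj}

\subsection{Preliminaries and Technical Result}

For $X\subseteq V(G)$, we write $N(X)$ for the set of vertices outside $X$ that have a neighbour in $X$. We say that $X$ is \emph{connected} if $G[X]$ is connected. We say that $X$ is \emph{cofacial} in $G$ if adding a new vertex adjacent to every vertex of $X$ gives a planar graph. The empty set counts as a clique.

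The next definition records what we need from the part of the graph that avoids the fourth colour: an edge can be precoloured while one more vertex loses a colour.

\begin{definition}
Let $H$ be a planar graph with a list assignment $L$, and let $B\subseteq V(H)$ be a set of vertices with list $[3]$. We say that $(H,L)$ is \emph{pliable on $B$} if the following holds. Let $H'$ be an induced subgraph of $H$, and let $A$ and $W$ be disjoint subsets of $B\cap V(H')$ such that $A$ is a clique, $|A|\le2$, $|W|\le 1$, and $A\cup W$ is cofacial in $H'$. Then for every $\gamma\in[3]$, every 3-colouring of $H[A]$ extends to an $L$-colouring of $H'$ that does not use $\gamma$ on $W$.
\end{definition}

Pliability passes to induced subgraphs. Taking $A=W=\emptyset$ shows that it implies $L$-colourability. Our technical theorem is the following.

\begin{thm}\label{technical}
Let $G$ be a planar graph, let $T\subseteq V(G)$, and let $B$ be the set of vertices at distance between one and nine from $T$. Suppose that no triangle contains a vertex of $B$. Let $L$ be a list assignment for $G-T$ such that $L(v)=[3]$ for all $v\in B$ and $(G-T,L)$ is pliable on $B$. Then $G$ has a colouring $\phi$ such that $\phi(v)\in[4]$ if $\dist(v,T)\le 8$, and $\phi(v)\in L(v)$ otherwise.
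\end{thm}

To verify pliability we use two known extension theorems. The first is the stronger form in which Theorem \ref{havel} is proved in \cite{DKT}. For triangle-free graphs it is classical and does not depend on \cite{DKT}; see \cite{BKLY} for a short proof.

\begin{thm}[\cite{Gro,DKT}]\label{ext4}
There is a constant $d_0\ge1$ with the following property. If the triangles of a plane graph $H$ are pairwise at distance at least $d_0$, then $H$ has a 3-colouring, and every 3-colouring of a 4-cycle bounding a face of $H$ extends to a 3-colouring of $H$.
\end{thm}

The second is a special case of the technical theorem of \cite{PS}.

\begin{thm}[Postle and Smith-Roberge \cite{PS}]\label{extlist}
Let $H$ be a plane graph, and let $S$ be a path with at most two vertices in the boundary of its outer face. Let $W\subseteq V(H)\setminus V(S)$ be an independent set of vertices of girth at least five on the outer face. Suppose that $|L(v)|=2$ for $v\in W$, and $|L(v)|\ge\max\{3,8-g(v)\}$ for all other $v$. Then every $L$-colouring of $S$ extends to an $L$-colouring of $H$.
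\end{thm}

\begin{lemma}\label{pliable}
Let $H$ be a planar graph and let $B\subseteq V(H)$. Then $(H,L)$ is pliable on $B$ in each of the following cases.
\begin{enumerate}[(i)]
\item All lists equal $[3]$, and each triangle of $H$ is at distance at least $d_0$ from $B$ and from every other triangle.
\item $L$ is a local girth list assignment, and each vertex of $B$ has girth at least five and list $[3]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $H'$, $A$, $W$, and $\gamma$ be as in the definition of pliability.

Suppose that (i) holds. If $W=\emptyset$ or $A\cup W$ is a clique, then $|A\cup W|\le 2$, since no triangle meets $B$. In this case we 3-colour $H'$ and permute the colours. So assume that $W=\{w\}$ and that some vertex of $A$ is not adjacent to $w$.

Let $a\in A$ be any such vertex. As $\{a,w\}$ is cofacial, we may add two new vertices, each adjacent to $a$ and $w$ only, so that the four vertices bound a face. This creates no triangle, and the triangles remain pairwise at distance at least $d_0$. By Theorem \ref{ext4}, the graph $H'$ has a 3-colouring in which $a$ and $w$ have the same colour, and another in which they have different colours.

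If $\gamma$ is the colour prescribed for some vertex of $A$, take a 3-colouring of $H'$ in which $w$ differs from that vertex. Otherwise, take one in which $w$ has the same colour as some vertex of $A$. Now permute the colours to obtain the prescribed colouring of $A$. In both cases $w$ avoids $\gamma$.

Suppose that (ii) holds. Remove $\gamma$ from the list of the vertex in $W$, if there is one. Embed $H'$ together with a new vertex $\omega$ adjacent to all of $A\cup W$. If $|A|\le1$, apply Theorem \ref{extlist} to $H'$, taking the face that contained $\omega$ as the outer face. If $A=\{a,b\}$, then the triangle $\omega ab$ divides $H'$ into two plane graphs that share only the edge $ab$. In each of them, $ab$ lies on the boundary of the face that contained $\omega$, and we apply Theorem \ref{extlist} to each separately.
\end{proof}

Our main results now follow from Theorem \ref{technical}. For Theorem \ref{main}, let $T$ be the set of vertices in triangles, give every other vertex the list $[3]$, and apply Lemma \ref{pliable}(i) to the triangle-free graph $G-T$.

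For Theorem \ref{mainhavel}, put $d_1=d_0+9$, and let $T$ be the union of the vertex sets of those triangles that are at distance at most $d_1$ from another triangle. Each remaining triangle is at distance more than $d_1$ from $T$, and so at distance more than $d_0$ from $B$. Hence no triangle meets $B$, and Lemma \ref{pliable}(i) again applies to $G-T$.

For Theorem \ref{mainlist}, replace the list of each vertex of $B$ by $[3]$, and apply Lemma \ref{pliable}(ii) to $G-T$.

\subsection{Outline of Paper}

Section 2 studies two consecutive distance layers of a planar graph and shows how to pass between the two kinds of colouring across them. Section 3 divides the graph into nested regions, colours them alternately in the two ways, and so proves Theorem \ref{technical}.

\section{Crossing Between Two Layers}

\subsection{Section Overview}

In Subsection \ref{ground} we define \emph{frames}, which model two consecutive layers, and \emph{pockets}, which are our reducible configurations. In Subsection \ref{pockets} we prove Lemma \ref{pocket}, which finds a pocket in every nontrivial frame.

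Subsection \ref{transitions} applies this twice. Lemma \ref{threetofour} starts from a 3-colouring of the outer layer and extends it inwards using four colours, after changing an independent set of outer vertices to colour 4. Lemma \ref{fourtothree} goes the other way. It finds identifications in the outer layer after which every 4-colouring extends inwards, with the extra colour confined to the next two layers.

\subsection{Frames and Pockets}\label{ground}

We use the following facts about cofacial sets.

\begin{obs}\label{cofacial}
Let $G$ be a planar graph and let $X\subseteq V(G)$. If $X$ is connected or cofacial, then $N(X)$ is cofacial in $G-X$.
\end{obs}

\begin{proof}
If $X$ is connected, contract it to a vertex. If $X$ is cofacial, first add a vertex adjacent to all of $X$, and contract it together with $X$.
\end{proof}

\begin{definition}
A \emph{frame} is a pair $(G,X)$, where $G$ is a planar graph, $X$ is cofacial in $G$, and no triangle of $G$ contains a vertex of $N(X)$. A \emph{spoke} is an edge with exactly one end in $X$. A set of vertices \emph{covers} a spoke if it contains one of its ends. The frame is \emph{reduced} if $X\ne\emptyset$ and every vertex of $X$ is an end of a spoke.
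\end{definition}

If $(G,X)$ is a frame and $G'$ is an induced subgraph of $G$, then $(G',X\cap V(G'))$ is a frame.

\begin{definition}
A \emph{pocket} in a frame $(G,X)$ is a quadruple $(D,Z,A,P)$ of pairwise disjoint sets, where $\emptyset\ne D\subseteq V(G)\setminus X$, $A\subseteq N(X)$, and $Z,P\subseteq X$, with the following properties.
\begin{enumerate}[(P1)]
\item $A$ is a clique with $|A|\le2$, and each vertex of $A$ has a neighbour in $P$.
\item $N(D)\subseteq Z\cup A\cup P$ and $N(Z)\subseteq D\cup P$.
\item Let $J\subseteq A\cup P$ be any set that does not contain both ends of a spoke. Then there is an independent set $I\subseteq Z\cup(D\cap N(X))$ such that no edge joins $I$ to $J$, and $I\cup J$ covers all but at most one of the spokes with an end in $D$.
\end{enumerate}
\end{definition}

The example to keep in mind is that of two cycles, on $X$ and on $N(X)$, joined by a perfect matching of spokes. If the cycles are even, we cover the spokes with an independent set by taking their ends alternately from the two cycles. If they are odd, one spoke is left over. In general, both layers may have chords and a vertex may be an end of many spokes, so there may be many such defects. A pocket isolates one of them.

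\subsection{The Pocket Lemma}\label{pockets}

\begin{lemma}\label{pocket}
Every reduced frame has a pocket.
\end{lemma}

\begin{proof}
Let $(G,X)$ be a reduced frame and put $Y=N(X)$. Add a vertex $\infty$ adjacent to all of $X$, embed the resulting graph in the plane, and contract all edges at $\infty$, keeping loops and parallel edges. Call the ends of edges at $\infty$ in this plane multigraph \emph{darts}. Each spoke has one dart. Each edge of $G[X]$ has become a loop and has two darts.

Every dart comes from a vertex of $X$, and the darts from any one vertex are consecutive in the cyclic order around $\infty$. Cut the cyclic order to obtain a linear order in which this is still true. Planarity gives the following.
\begin{equation}\label{nocross}
\parbox{0.85\textwidth}{If two distinct cycles meet only in $\infty$, then either both darts of the first lie between the darts of the second, or neither does.}
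\end{equation}

A \emph{link} is a cycle through $\infty$ of length at most three. Thus a link is either a loop, or is determined by two spokes whose ends in $Y$ are equal or adjacent. The \emph{core} of a link is its set of vertices other than $\infty$. A link is \emph{long} if some spoke has its dart strictly between the darts of the link and has its end in $Y$ outside the core.

If there is a long link, choose one, $C$, with as few darts as possible between its two darts. Call the darts strictly between them \emph{inner}. Let $A$ be the core of $C$, and let $P$ be the set of vertices of $X$ from which the darts of $C$ come. If there is no long link, call every dart inner and put $A=P=\emptyset$. In both cases (P1) holds, and we have the following.
\begin{equation}\label{minimal}
\parbox{0.85\textwidth}{A link other than $C$ is not long if each of its darts is inner or is a dart of $C$.}
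\end{equation}

Let $e_1,\dots,e_k$ be the spokes with inner darts, in order; note that $k\ge1$. Write $e_i=x_iy_i$, with $x_i\in X$ and $y_i\in Y$.

No $y_i$ belongs to $A$. Otherwise $e_i$ would form a link with each of the two spokes of $C$, and both of these links would have their cores inside $A$. Some $y_j$ lies outside $A$, since $C$ is long. The dart of $e_j$ would then make one of the two links long, contrary to \eqref{minimal}.

Let $D$ be the union of the vertex sets of the components of $G-X-A$ that meet $\{y_1,\dots,y_k\}$, and let $Z=\{x_1,\dots,x_k\}\setminus P$.

\begin{claim}\label{cl1}
The spokes with an end in $D$ are exactly $e_1,\dots,e_k$. Both darts of an edge of $G[X]$ with an end in $Z$ are inner. Moreover, (P2) holds.
\end{claim}

\begin{proof}
Any other spoke with an end in $D$ would form a cycle through $\infty$ together with some $e_i$ and a path in $G[D]$. This cycle would meet $C$ only in $\infty$, contrary to \eqref{nocross}. Hence the first statement holds, and $N(D)\subseteq Z\cup A\cup P$.

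Let $x\in Z$. The darts from $x$ are consecutive, one of them is inner, and none is a dart of $C$. So they are all inner, and every spoke at $x$ has an end in $D$. If $xx'$ is an edge of $G[X]$, then its dart from $x'$ is also inner, by \eqref{nocross}. If $x'\notin P$, then all darts from $x'$ are inner. Since the frame is reduced, it follows that $x'\in Z$. Thus $N(Z)\subseteq D\cup P$.
\end{proof}

It remains to prove (P3). We extend the sequence of spokes by one term at each end. Let $x_0$ and $x_{k+1}$ be the vertices from which the first and second darts of $C$ come. If $C$ is not a loop, let $y_0$ and $y_{k+1}$ be the ends in $Y$ of its first and second spokes. Any of these four vertices that is not defined in this way is taken to be a new isolated vertex. If $y_0=y_{k+1}$, we regard them as two distinct copies of that vertex, with the same neighbours.

Put $e_0=\{x_0,y_0\}$ and $e_{k+1}=\{x_{k+1},y_{k+1}\}$, and call $e_0,\dots,e_{k+1}$ the \emph{rungs}. Two consecutive rungs share at most one vertex. The \emph{span} of a vertex $v$ is the set $\{i: v\in e_i\}$. An edge of $G$ is \emph{relevant} if it has one end in $Z\cup(D\cap Y)$ and its other end in a rung.

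\begin{claim}\label{cl2}
Every span is an interval of integers. Every relevant edge is a rung, or has the form $x_ix_{i+1}$ or $y_iy_{i+1}$, where $e_i$ and $e_{i+1}$ are disjoint.
\end{claim}

\begin{proof}
The span of each $x_i$ is an interval because the darts from one vertex are consecutive. The vertices $y_0$ and $y_{k+1}$ lie in one rung each. If $y_i=y_j$ with $1\le i<j\le k$, then $e_i$ and $e_j$ form a link. It is not long, by \eqref{minimal}, so $y_i=y_{i+1}=\dots=y_j$.

A relevant spoke is a rung, by Claim \ref{cl1}. Now consider a relevant edge $x_ix_j$ or $y_iy_j$ with $i<j$, and choose the indices so that $j-i$ is minimum.

In the first case, the edge is a loop whose darts are inner. By \eqref{minimal}, no spoke has its dart between them. A spoke $e_h$ with $i<h<j$ would have $x_h\notin\{x_i,x_j\}$, and so its dart would lie between them. Hence $j=i+1$.

In the second case, $e_i$ and $e_j$ form a link other than $C$. A spoke $e_h$ with $i<h<j$ would have $y_h\notin\{y_i,y_j\}$ and would make this link long. Again $j=i+1$.

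Finally, in either case a common vertex of $e_i$ and $e_{i+1}$ would form a triangle with the edge. This triangle would contain a vertex of $Y$, which is impossible in a frame.
\end{proof}

The vertices $x_i$ form one \emph{side}, and the vertices $y_i$ form the other. A \emph{pattern} picks one vertex from each rung, so that the vertices picked from two consecutive rungs are on the same side if and only if those rungs intersect. There are exactly two patterns, and they pick opposite vertices from each rung. By Claim \ref{cl2}, a pattern picks a given vertex from all of its rungs or from none, and it picks exactly one end of each relevant edge.

Let $J$ be as in (P3). Put $u=x_0$ if $x_0\in J$, and $u=y_0$ otherwise. Put $u'=x_{k+1}$ if $x_{k+1}\in J$, and $u'=y_{k+1}$ otherwise. Since $J$ does not contain both ends of a spoke, we have $J\subseteq\{u,u'\}$. Also, if $u$ or $u'$ is an end of one of $e_1,\dots,e_k$, then it belongs to $P$, and hence to $J$.

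Suppose first that one pattern picks both $u$ and $u'$. Let $I$ be the set of vertices of $Z\cup D$ that it picks. Then $I$ is independent and no edge joins $I$ to $J$. The vertex picked from each of $e_1,\dots,e_k$ lies in $I$, or is one of $u,u'$ and so lies in $J$. Hence all of these spokes are covered.

We may therefore assume that one pattern $(\ell_i)$ picks $u=\ell_0$, and the other pattern $(r_i)$ picks $u'=r_{k+1}$. We will follow the first pattern up to a suitable rung, and the second pattern after it.

We have $\ell_{k+1}\ne u$, since otherwise $u=x_0=x_{k+1}\in J$ and so $u=u'$. Let $s$ be the first index with $\ell_s\ne u$, and let $t\ge s$ be the last index with $r_t=r_s$. If $t=k+1$, then each of $e_1,\dots,e_k$ contains $u$ or $u'$, and we may take $I=\emptyset$. So assume that $1\le t\le k$, and put
\[
U=\{\ell_i: i<t\},\qquad U'=\{r_i:i>t\},\qquad I=(U\cup U')\cap(Z\cup D).
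\]

We have $r_{t+1}\ne r_t$ by the choice of $t$. We also have $\ell_{t-1}\ne\ell_t$. If $t=s$, this holds by the choice of $s$. If $t>s$, it holds because $e_{t-1}$ and $e_t$ already share the vertex $r_t$. Consequently, the span of each vertex of $U$ lies in $\{0,\dots,t-1\}$, and the span of each vertex of $U'$ lies in $\{t+1,\dots,k+1\}$.

By Claim \ref{cl2}, no relevant edge joins $U$ to $U'$. No relevant edge lies within $U$ or within $U'$, as each of these sets is picked by a single pattern. Since $u\in U$ and $u'\in U'$, the set $I$ is independent and no edge joins $I$ to $J$.

Finally, each spoke $e_i$ with $1\le i\le k$ and $i\ne t$ has an end in $U\cup U'$. If this end is not in $I$, then it is $x_0$ or $x_{k+1}$. By the bounds on the spans, it is then either $x_0\in U$, in which case it equals $u$, or $x_{k+1}\in U'$, in which case it equals $u'$. In both cases it lies in $J$. So $I\cup J$ covers every spoke with an end in $D$, except possibly $e_t$. This proves (P3).
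\end{proof}

\subsection{Transition Lemmas}\label{transitions}

Our first application passes from three colours to four.

\begin{lemma}\label{threetofour}
Let $(G,X)$ be a frame, and let $c$ be a 3-colouring of $G[X]$. Then $G$ has a 4-colouring $\phi$ such that $\phi(x)\in\{c(x),4\}$ for every $x\in X$.
\end{lemma}

\begin{proof}
We use induction on $|V(G)|$. If $X=\emptyset$, this is Theorem \ref{4ct}. If some $x\in X$ is not an end of a spoke, apply induction to $G-x$ and give $x$ the colour $c(x)$. So we may assume that the frame is reduced. Let $(D,Z,A,P)$ be a pocket, and let $\phi$ be the colouring of $G-(D\cup Z)$ given by induction.

Let $J$ be the set of vertices of $A\cup P$ with colour 4, and let $I$ be given by (P3). Give colour 4 to the vertices of $I\cap Z$, and give each $x\in Z\setminus I$ the colour $c(x)$. By (P2) and (P3), this is still a colouring. It remains to colour $D$.

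Put $Y'=N(X)\cap(D\cup A)$ and $F=(I\cap D)\cup(J\cap A)$. Then $F$ is an independent subset of $Y'$. By Observation \ref{cofacial}, we obtain a planar graph from $G[D\cup A]$ by adding a vertex $\omega$ adjacent to all of $Y'$. In this graph, contract $\{\omega\}\cup F$ to a single vertex.

There is at most one spoke $x^*w$ with $w\in D$ that is not covered by $I\cup J$. If it exists, let $M$ be the set of neighbours of $w$ in $(D\cup A)\setminus F$, and also contract $\{w\}\cup M$ to a single vertex. The set $M$ is independent, because $w\in N(X)$ lies in no triangle.

Apply Theorem \ref{4ct} to the resulting graph. Since $F$ and $M$ are independent, we obtain a 4-colouring of $G[D\cup A]$, with $w$ omitted if it exists. In this colouring $M$ is monochromatic, and a vertex of $Y'$ has the colour of $\omega$ if and only if it belongs to $F$. The set $A$ is a clique, and a vertex of $A$ belongs to $F$ if and only if $\phi$ gives it colour 4. We may therefore permute the colours so that $\omega$ has colour 4 and the colouring agrees with $\phi$ on $A$.

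If $w$ exists, give it a colour in $[3]$ different from $c(x^*)$ and from the colour of $M$. Its neighbours in $D\cup A$ lie in $M\cup F$, so we now have a colouring of $G[D\cup A]$. In it, the vertices of $Y'$ with colour 4 are exactly those of $F$.

By (P2), we need only check the spokes $xy$ with $y\in D$. If $x$ has colour 4, then $x\in I\cup J$, so $y\notin I$ and $y$ does not have colour 4. If $x$ has colour $c(x)$, then $x\notin I\cup J$. In this case either $y\in I$ and $y$ has colour 4, or $xy=x^*w$ and the colour of $w$ was chosen to differ from $c(x^*)$.
\end{proof}

In the other direction we cannot start from an arbitrary 4-colouring of $X$. We constrain it in advance by contractions.

\begin{definition}
Let $(G,X)$ be a frame. A \emph{reducer} is a family $\Q$ of pairwise disjoint connected subsets of $V(G)$, each of which meets $X$ in an independent set. We write $G_\Q$ for the graph obtained from $G[X\cup\bigcup\Q]$ by contracting each member of $\Q$ to a vertex.
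\end{definition}

Every colouring of $G_\Q$ \emph{induces} a colouring of $G[X]$, in which each vertex receives the colour of its image.

\begin{lemma}\label{fourtothree}
Let $(G,X)$ be a frame, and let $B\subseteq V(G)\setminus X$ contain all vertices at distance one, two, or three from $X$. Let $L$ be a list assignment for $G-X$ such that $L(v)=[3]$ for all $v\in B$ and $(G-X,L)$ is pliable on $B$. Then there is a reducer $\Q$ with the following property. For every 4-colouring of $G_\Q$, the induced colouring of $G[X]$ extends to a colouring $\phi$ of $G$ such that $\phi(v)\in[4]$ if $\dist(v,X)\le2$, and $\phi(v)\in L(v)$ otherwise.
\end{lemma}

\begin{proof}
We use induction on $|V(G)|$. If $X=\emptyset$, take $\Q=\emptyset$ and $L$-colour $G$. If some $x\in X$ is not an end of a spoke, then the reducer for $(G-x,X\setminus\{x\})$ works for $(G,X)$. So we may assume that the frame is reduced. Let $(D,Z,A,P)$ be a pocket, and let $I$ be given by (P3) with $J=A$.

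Put $G'=G-(D\cup Z)$ and $X'=X\setminus Z$. By (P1) and (P2), each vertex of $G'$ has the same distance from $X'$ in $G'$ as it has from $X$ in $G$. Let $\Q'$ be the reducer for $(G',X')$ given by induction. Obtain $\Q$ from $\Q'$ by adding the vertex sets of the components of $G[D\cup(I\cap Z)]$. As $I$ is independent, $\Q$ is a reducer.

Fix a 4-colouring of $G_\Q$, and let $\phi$ be the induced colouring of $G[X]$. Since $G'_{\Q'}$ is a subgraph of $G_\Q$, the induction hypothesis extends $\phi$ to $G-D$ as required. In particular, the vertices of $A$ receive colours from $[4]$.

We now colour each component $D'$ of $G[D]$ separately. Let $Q$ be the member of $\Q$ that contains $V(D')$, and let $\beta$ be its colour in $G_\Q$. If $x\in X$ has a neighbour in $D'$, then
\begin{equation}\label{beta}
\phi(x)=\beta\quad\text{if and only if}\quad x\in I.
\end{equation}
Indeed, $x$ belongs to $Q$ if $x\in I$, and otherwise it lies outside $Q$ and has a neighbour in $Q$.

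Give colour $\beta$ to the vertices of $I\cap V(D')$. This causes no conflict, by \eqref{beta}, because $I$ is independent and has no neighbour in $A$.

Let $\pi\colon[3]\to[4]\setminus\{\beta\}$ be the bijection that sends $\beta$ to 4 if $\beta\ne4$, and fixes all other colours. Let $A'=\{a\in A:\phi(a)\ne\beta\}$, and let $H'$ be the subgraph of $G$ induced by $(V(D')\setminus I)\cup A'$. There is at most one spoke $x^*w$ with $w\in V(D')$ that is not covered by $I$. If it exists, then $\phi(x^*)\ne\beta$ by \eqref{beta}. The vertex $w$ and the vertices of $A'$ lie in $N(X)$, so together they are cofacial in $H'$ by Observation \ref{cofacial}. By pliability, $H'$ has an $L$-colouring $\psi$ such that
\[
\pi(\psi(a))=\phi(a)\ \text{ for all } a\in A',\qquad\text{and}\qquad \pi(\psi(w))\ne\phi(x^*)\ \text{ if $w$ exists.}
\]
For $v\in V(D')\setminus I$, put $\phi(v)=\pi(\psi(v))$ if $\dist(v,X)\le2$, and $\phi(v)=\psi(v)$ otherwise.

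We check the edges with an end $v\in V(D')\setminus I$. Suppose first that the edge lies in $H'$. It is properly coloured unless, possibly, its ends are at distances two and three from $X$. In that case the end at distance three has a colour in $[3]$, while the other end has either its colour under $\psi$ or colour 4. So this edge too is properly coloured.

Suppose next that the other end lies in $I$ or in $A\setminus A'$. That end has colour $\beta$ and is at distance at most one from $X$. Hence $\dist(v,X)\le2$, and so $\phi(v)\ne\beta$.

By (P2), the only remaining possibility is that the edge is a spoke not covered by $I$. It is then $x^*w$, which is properly coloured by the choice of $\psi$.
\end{proof}

\section{A Proof of Our Main Theorem}

We now prove Theorem \ref{technical}. Lemmas \ref{threetofour} and \ref{fourtothree} both need a cofacial outer layer, which we obtain as the neighbourhood of a connected set. We therefore grow a connected set in stages, absorbing alternately the vertices near $T$ and the vertices far from $T$. The two kinds of stage use different thresholds. This keeps consecutive boundaries at distance at least four from each other, so that the two lemmas do not interfere.

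\begin{proof}[Proof of Theorem \ref{technical}]
We may assume that $G$ is connected. We may also assume that $T\ne\emptyset$, since otherwise pliability gives an $L$-colouring of $G$. Write $\lambda(v)=\dist(v,T)$. The values of $\lambda$ at adjacent vertices differ by at most one.

Let $K_0$ be the vertex set of a component of $G[\{v:\lambda(v)\le5\}]$ that meets $T$. For $i\ge1$, let $K_i$ be the vertex set of the component containing $K_{i-1}$ in the subgraph induced by
\[
K_{i-1}\cup\{v:\lambda(v)\ge3\}\ \text{ if $i$ is odd,}\qquad
K_{i-1}\cup\{v:\lambda(v)\le5\}\ \text{ if $i$ is even.}
\]
Put $X_i=N(K_i)$, $R_0=K_0$, and $R_i=K_i\setminus K_{i-1}$ for $i\ge 1$. Thus $\lambda\le5$ on $R_i$ for even $i$, and $\lambda\ge3$ on $R_i$ for odd $i$.

\begin{claim}\label{cl3}
If $i$ is even, then $\lambda=6$ on $X_i$. If $i$ is odd, then $\lambda=2$ on $X_i$. In both cases $X_i\subseteq R_{i+1}$.
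\end{claim}

\begin{proof}
We use induction on $i$. Let $x\in X_i$. If $i\ge1$, then $N(K_{i-1})=X_{i-1}\subseteq K_i$, so $x$ has no neighbour in $K_{i-1}$. Hence in all cases $x$ has a neighbour in $R_i$.

If $i$ is even, this neighbour shows that $\lambda(x)\le6$, and $\lambda(x)\ge6$ because $x\notin K_i$. If $i$ is odd, the neighbour shows that $\lambda(x)\ge2$, and $\lambda(x)\le2$ because $x\notin K_i$. In both cases the definition of $K_{i+1}$ gives $x\in K_{i+1}$.
\end{proof}

It follows that $K_i=V(G)$ for all large $i$. Put $G_i=G[R_i\cup X_i]$. Every edge of $G$ lies in some $G_i$. The graphs $G_i$ and $G_{i+1}$ have exactly the vertices of $X_i$ in common, and $G_i$ is disjoint from $G_j$ when $|i-j|\ge2$.

We first choose all of the reducers. Let $i$ be odd. By Observation \ref{cofacial}, the set $X_{i-1}$ is cofacial in $G_i$. By Claim \ref{cl3}, the graph $G_i$ is disjoint from $T$, and every vertex at distance at most three from $X_{i-1}$ has $3\le\lambda\le9$ and so belongs to $B$. Therefore $(G_i,X_{i-1})$ is a frame that satisfies the hypotheses of Lemma \ref{fourtothree}. Let $\Q_i$ be the reducer given by that lemma.

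For even $i$, let $G_i^*$ be obtained from $G[R_i\cup X_i\cup\bigcup\Q_{i+1}]$ by contracting each member of $\Q_{i+1}$ to a vertex. This graph is planar, and it contains $(G_{i+1})_{\Q_{i+1}}$ as a subgraph. The members of $\Q_{i+1}$ are disjoint from $K_i$ and meet $X_i$ in independent sets. Hence every colouring of $G_i^*$ induces a colouring of $G_i$.

\begin{claim}\label{cl4}
If $i\ge2$ is even, then $(G_i^*,X_{i-1})$ is a frame.
\end{claim}

\begin{proof}
The graph obtained from $G_i^*$ by adding a vertex adjacent to all of $X_{i-1}$ is a minor of $G$, as we see by contracting $K_{i-1}$ as well. So $X_{i-1}$ is cofacial in $G_i^*$.

Every vertex at distance at most two from $X_{i-1}$ in $G$ has $\lambda\le4$, whereas $\lambda=6$ on $N(K_i)$. So all such vertices lie in $K_i$, and none of them takes part in a contraction. A triangle of $G_i^*$ through a neighbour $y$ of $X_{i-1}$ is therefore a triangle of $G$. But $1\le\lambda(y)\le3$, so $y\in B$ and there is no such triangle.
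\end{proof}

We now colour $G_0,G_1,G_2,\dots$ in turn. At each even step $i$, the colouring of $G_i$ will be induced by a 4-colouring of $G_i^*$. For $i=0$, we obtain one from Theorem \ref{4ct}.

Suppose that $i$ is odd. The colouring of $X_{i-1}$ is induced by a 4-colouring of $(G_i)_{\Q_i}$, so Lemma \ref{fourtothree} extends it to $G_i$. Every vertex of $G_i$ receives a colour from $[4]$ or from its list. A vertex with $\lambda\le3$ or $\lambda\ge9$ is at distance at least three from $X_{i-1}$, and so receives a colour from its list. In particular, the vertices of $X_i$ and all of their neighbours in $G_i$ receive colours from $[3]$.

Suppose that $i\ge2$ is even. Let $c$ be the 3-colouring of $G[X_{i-1}]$ obtained in the previous step. By Claim \ref{cl4} and Lemma \ref{threetofour}, the graph $G_i^*$ has a 4-colouring in which each $x\in X_{i-1}$ has colour $c(x)$ or 4. We use the colouring of $G_i$ that it induces. This changes the colour of an independent subset of $X_{i-1}$ to 4. No neighbour of $X_{i-1}$ in $G_{i-1}$ had colour 4, so the colouring of $G_{i-1}$ remains proper.

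The process ends with a colouring $\phi$ of $G$. A vertex with $\lambda\ge9$ lies in $R_i$ for some odd $i$. It was coloured from its list and never recoloured. A vertex with $\lambda\le8$ has a colour from $[4]$, or belongs to $B$ and has a colour from its list $[3]$. Hence $\phi$ is the required colouring.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Aks} V.~A. Aksenov, On continuation of 3-colouring of planar graphs (in Russian), \emph{Diskret. Analiz} \textbf{26} (1974), 3--19.

\bibitem{Alb} M.~O. Albertson, You can't paint yourself into a corner, \emph{J. Combin. Theory Ser. B} \textbf{73} (1998), 189--194.

\bibitem{AH} K. Appel and W. Haken, Every planar map is four colorable. Part I: Discharging, \emph{Illinois J. Math.} \textbf{21} (1977), 429--490.

\bibitem{AHK} K. Appel, W. Haken, and J. Koch, Every planar map is four colorable. Part II: Reducibility, \emph{Illinois J. Math.} \textbf{21} (1977), 491--567.

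\bibitem{Bir} G.~D. Birkhoff, The reducibility of maps, \emph{Amer. J. Math.} \textbf{35} (1913), 115--128.

\bibitem{BKLY} O.~V. Borodin, A.~V. Kostochka, B. Lidick\'y, and M. Yancey, Short proofs of coloring theorems on planar graphs, \emph{European J. Combin.} \textbf{36} (2014), 314--321.

\bibitem{DS} E. Davies and E. Smith-Roberge, Local weak degeneracy of planar graphs, arXiv:2504.21821.

\bibitem{DKT} Z. Dvo\v{r}\'ak, D. Kr\'al', and R. Thomas, Three-coloring triangle-free graphs on surfaces V. Coloring planar graphs with distant anomalies, \emph{J. Combin. Theory Ser. B} \textbf{150} (2021), 244--269; arXiv:0911.0885.

\bibitem{Gro} H. Gr\"otzsch, Ein Dreifarbensatz f\"ur dreikreisfreie Netze auf der Kugel, \emph{Wiss. Z. Martin-Luther-Univ. Halle-Wittenberg Math.-Natur. Reihe} \textbf{8} (1959), 109--120.

\bibitem{LLS} H. La, B. Lu\v{z}ar, and K. \v{S}torgel, Further extensions of the Gr\"otzsch Theorem, arXiv:2110.01862.

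\bibitem{PS} L. Postle and E. Smith-Roberge, Local girth choosability of planar graphs, \emph{Advances in Combinatorics} (2022), Paper No.~8.

\bibitem{TW} R. Thomas and B. Walls, Three-coloring Klein bottle graphs of girth five, \emph{J. Combin. Theory Ser. B} \textbf{92} (2004), 115--135.

\bibitem{Tho5} C. Thomassen, Every planar graph is 5-choosable, \emph{J. Combin. Theory Ser. B} \textbf{62} (1994), 180--181.

\bibitem{Tho3} C. Thomassen, 3-list-coloring planar graphs of girth 5, \emph{J. Combin. Theory Ser. B} \textbf{64} (1995), 101--107.

\bibitem{Wen} A. Wendland, Colouring of plane graphs with unique maximal colours on faces, arXiv:1409.2250.

\end{thebibliography}

\end{document}
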